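\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}

\title[Lee-Yang zeros]{Range and direction of the motion of Lee-Yang zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study how the Lee-Yang zeros of a ferromagnetic Ising model move when any number of interactions are changed. For arbitrary ferromagnetic interactions $\J$ and $\K$ on a finite graph, we prove that the zeros for $\J$, $\K$ and $\J+\K$, measured from their position at infinite temperature, are the eigenvalues of two Hermitian matrices and of their sum. Hou, Jiang and Newman showed that the motion caused by one edge is local. Our result extends this to all perturbations, with optimal bounds and with no connectedness assumption. We also find a sharp bound on the speed of the zeros. Finally, we disprove the conjecture of Nishimori and Griffiths that all principal zeros decrease in $t$ when each edge of a connected graph has interaction $t$. It fails for every index other than the first, and it fails on long boxes and tori in every dimension $d\geq2$.
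\end{abstract}

\maketitle

\section{Introduction and main results}
\subsection{Overview}
By the theorem of Lee and Yang \cite{YL52,LY52}, the partition function of a ferromagnetic Ising model vanishes only at purely imaginary values of the external field. At infinite temperature, all zeros in one period coincide. They spread out when the interactions are switched on, and a phase transition requires that they reach the origin in the thermodynamic limit. One would therefore like to know how far the zeros move, and in which direction, when the interactions change.

Nishimori and Griffiths \cite{NG83} proved that on a connected graph each zero is a monotone function of a single interaction, though it may move either way. Hou, Jiang and Newman \cite{HJN22} proved that this motion is local: a zero never reaches the initial position of a neighboring zero. Camia, Jiang and Newman \cite{CJN23} showed that the first zero always moves towards the origin; see \cite{Wat26} for recent work on the first zero, and Remark 2.11 there for the erratum to \cite{CJN23}.

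The argument of \cite{HJN22} is specific to one edge. Iterating it costs one index for each edge that is changed, however small the change. Our first result (Theorem \ref{thm:horn}) treats an arbitrary perturbation in one step. It shows that when interactions are added, the zeros obey every inequality that eigenvalues obey when Hermitian matrices are added. The locality bound of \cite{HJN22} then becomes Weyl's inequality for a matrix with one positive and one negative eigenvalue. Lidskii's inequality shows that a perturbation moves the zeros the most when no other interaction is present. Our second result (Theorem \ref{thm:speed}) is a sharp bound on the speed of the zeros, which improves as the interactions get stronger.

As for the direction, Nishimori and Griffiths conjectured that all principal zeros decrease in $t$ if every edge of a connected graph carries the same interaction $t$. This is Conjecture 2 in Section IVC of \cite{NG83}, which we take in the form given in \cite{HJN22}. It was proved there for complete graphs. Our third result (Theorem \ref{thm:false}) shows that the conjecture is false in general. A zero can change direction any number of times, and there are counterexamples among the rectangular boxes of $\mathbb{Z}^d$, with either free or periodic boundary conditions.

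\subsection{Main results}
Let $G=(V,E)$ be a finite simple graph with $n:=|V|$ vertices. By \textit{ferromagnetic interactions} on $G$ we mean a vector $\J\in[0,\infty)^E$, and we put $J_{uv}:=0$ if $uv\notin E$. We write $G_{\J}$ for the graph on $V$ formed by the edges with $J_{uv}>0$. Up to a positive constant, the partition function in the external field $ix$ is
\begin{equation}\label{eq:Z}
Z_{\J}(x):=\sum_{\sigma\in\{-1,+1\}^V}\mu_{\J}(\sigma)\exp\Big[ix\sum_{v\in V}\sigma_v\Big],\qquad
\mu_{\J}(\sigma):=\exp\Big[\sum_{uv\in E}J_{uv}(\sigma_u\sigma_v-1)\Big].
\end{equation}
Thus $Z_{\J}(x)=e^{inx}P_{\J}(e^{-2ix})$, where $P_{\J}$ is a monic polynomial of degree $n$ with $P_{\J}(0)=1$. The zeros of $Z_{\J}$ are real by the Lee-Yang theorem. Counted with multiplicity, they are the translates by $\pi\mathbb{Z}$ of
\begin{equation}\label{eq:zeros}
0<x_1(\J)\leq\dots\leq x_n(\J)<\pi,\qquad x_{n+1-k}(\J)=\pi-x_k(\J).
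\end{equation}
These numbers are continuous in $\J$. We call $x_k$ \textit{principal} if $k\leq n/2$. Since $x_k(\mathbf{0})=\pi/2$ for all $k$, the displacement caused by switching on $\J$ is measured by
\begin{equation}
\xi_k(\J):=\frac{\pi}{2}-x_k(\J),\qquad \xi_1(\J)\geq\dots\geq\xi_n(\J).
\end{equation}

\begin{theorem}\label{thm:horn}
Let $\J$ and $\K$ be any ferromagnetic interactions on a finite graph with $n$ vertices. Then there are $A,B\in SU(n)$ such that for all $z\in\mathbb{C}$,
\begin{equation}\label{eq:AB}
P_{\J}(z)=\det(I+zA),\quad P_{\K}(z)=\det(I+zB),\quad P_{\J+\K}(z)=\det(I+zAB).
\end{equation}
Moreover, there are Hermitian $n\times n$ matrices $X$ and $Y$ such that the eigenvalues of $X$, $Y$ and $X+Y$ are $(\xi_k(\J))_{k=1}^n$, $(\xi_k(\K))_{k=1}^n$ and $(\xi_k(\J+\K))_{k=1}^n$ respectively.
\end{theorem}

In particular, the zeros satisfy all of Horn's inequalities. We record the consequences that describe the range of the motion.

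\begin{corollary}\label{cor:local}
In the setting of Theorem \ref{thm:horn}, each of the following inequalities holds whenever its indices lie in $\{1,\dots,n\}$.
\begin{enumerate}[a)]
\item For all $j$ and $k$,
\begin{equation}\label{eq:weyl}
x_{k-j+1}(\J)-\xi_j(\K)\leq x_k(\J+\K)\leq x_{k+j-1}(\J)+\xi_j(\K).
\end{equation}
\item Let $r:=\sum_U\lfloor |U|/2\rfloor$, where $U$ runs over the vertex sets of the components of $G_{\K}$. Then
\begin{equation}\label{eq:rank}
x_{k-r}(\J)\leq x_k(\J+\K)\leq x_{k+r}(\J).
\end{equation}
\item For every $\mathcal{I}\subseteq\{1,\dots,\lfloor n/2\rfloor\}$,
\begin{equation}\label{eq:lidskii}
\sum_{k\in\mathcal{I}}|x_k(\J+\K)-x_k(\J)|\leq\sum_{k=1}^{|\mathcal{I}|}|x_k(\K)-x_k(\mathbf{0})|.
\end{equation}
\end{enumerate}
\end{corollary}

\begin{remark}
The bounds b) and c) are optimal for every $\K\neq\mathbf{0}$. Indeed, if $\J=\mathbf{0}$, then \eqref{eq:lidskii} is an equality for $\mathcal{I}=\{1,\dots,l\}$, and the first inequality in \eqref{eq:rank} fails at $k=r$ when the shift $r$ is replaced by $r-1$.
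\end{remark}

\begin{remark}
Let $\K$ equal $t$ on one edge and $0$ elsewhere, and write $x_k(t)$ for $x_k(\J+\K)$. Then \eqref{eq:rank} gives $x_{k-1}(0)\leq x_k(t)\leq x_{k+1}(0)$ for every $\J$. If $G_{\J}$ is connected, one also recovers the strict statements in Theorem 1 of \cite{HJN22}. The partition function is affine in $e^{-2t}$, so a point which is a zero at two times is a zero at all times. Its index cannot change, because the zeros are simple (Lemma \ref{lem:sign}) and continuous. Hence each $x_k$ is constant or injective, and different trajectories are disjoint.
\end{remark}

For two spins joined by an interaction $t$, the displacement $\xi_1$ equals
\begin{equation}
\psi(t):=\tfrac12\arccos\left(e^{-2t}\right),\qquad \psi'(t)=\left(e^{4t}-1\right)^{-1/2}.
\end{equation}
The next theorem shows that this example has the largest possible speed. It does not require the two sets of interactions to be ordered.

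\begin{theorem}\label{thm:speed}
Let $\J$ and $\tilde{\J}$ be ferromagnetic interactions on $G$. Let $D$ be the symmetric matrix with zero diagonal and with $D_{uv}:=|\psi(\tilde J_{uv})-\psi(J_{uv})|$ for $u\neq v$, and let $\|D\|$ be its operator norm. Then
\begin{equation}\label{eq:speed}
\sum_{k\leq n/2}|x_k(\tilde{\J})-x_k(\J)|\leq\sum_{uv\in E}D_{uv},\qquad
\max_k|x_k(\tilde{\J})-x_k(\J)|\leq\|D\|.
\end{equation}
Both are equalities if $E$ consists of disjoint edges and $\J,\tilde{\J}$ are constant on $E$.
\end{theorem}

\begin{remark}
When one interaction grows from $J_{uv}$ to $\infty$, the trajectories of all principal zeros therefore have total length at most $\frac12\arcsin(e^{-2J_{uv}})$. Their disjointness gives only the bound $\pi/2$. When all interactions equal $t$ and all degrees are at most $d_{\max}$, every zero is a $d_{\max}$-Lipschitz function of $\psi(t)$, whatever the size of the graph.
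\end{remark}

We now let all edges have the same interaction $t\geq0$, and write $Z_t$ and $x_k(t)$ for the partition function and its zeros. If $G$ is connected, then $P_{\J}(z)\to1+z^n$ as $t\to\infty$, so
\begin{equation}\label{eq:infty}
x_k(\infty):=\lim_{t\to\infty}x_k(t)=\frac{(2k-1)\pi}{2n}.
\end{equation}

\begin{theorem}\label{thm:false}
The principal zeros of a connected graph need not decrease in $t$. More precisely:
\begin{enumerate}[a)]
\item For every $L\geq1$ there are a connected graph, with $n$ divisible by $2^{L+1}$, and times $0<t_L<\dots<t_1<t_0$ with the following property. For all $k\leq n/2$ and $0\leq j<L$, the increment $x_k(t_j)-x_k(t_{j+1})$ is positive if $\lfloor (k-1)/2^j\rfloor$ is odd, and negative if it is even.
\item Let $H$ be a connected graph with an even number of vertices, and let $G$ be the Cartesian product of $H$ with a path or a cycle on $M$ vertices. There are $t_*>0$ and $c\in(0,1/2)$, depending only on $H$, such that for all large $M$,
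\[x_k(t_*)<x_k(\infty)\quad\text{whenever }(1/2-c)n\leq k\leq n/2.\]
\end{enumerate}
\end{theorem}

\begin{remark}
In a), the successive directions of $x_k$ are given by the last $L$ binary digits of $k-1$, so every sequence of $L$ directions occurs. A fraction at least $1-2^{-L}$ of the principal zeros fail to decrease, among them $x_2,\dots,x_{2^L}$. Together with \cite{CJN23}, this shows that $k=1$ is the only index for which the conjecture holds on all graphs. Part b) applies to all sufficiently long boxes and tori whose cross-section is fixed and has an even number of sites.
\end{remark}

\begin{remark}
A small counterexample consists of two triangles joined by one edge. With $\varepsilon=e^{-2t}$ we have $Z_t(x)=2\cos(6x)+2\varepsilon+O(\varepsilon^2)$. Hence $x_2=\pi/4-\varepsilon/6+O(\varepsilon^2)$ is an analytic function of $\varepsilon$ near $0$, and it increases in $t$ for large $t$. We do not decide whether the conjecture holds for cubes, or for the limiting distribution of the zeros on $\mathbb{Z}^d$ with $d\geq2$.
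\end{remark}

Horn's inequalities are known for the roots of hyperbolic polynomials \cite{Gur04}, and hence for the additive convolution of real-rooted polynomials \cite{LR18}. Those results rest on the Helton-Vinnikov theorem \cite{HV07}. In Section \ref{sec:horn}, we couple the models for $\J$ and $\K$ site by site, with an interaction of either sign. The zeros of the coupled model form a plane curve, which is not given to us as a hyperbolic curve, and we construct a determinantal representation of it by unitary matrices. The construction adapts the method of Dixon \cite{Dix02} in the Hermitian form of Plaumann and Vinzant \cite{PV13}. Section \ref{sec:speed} derives Theorem \ref{thm:speed} from a pointwise inequality and a sum rule. Section \ref{sec:false} contains the counterexamples and is independent of Sections \ref{sec:horn} and \ref{sec:speed}.

\section{Motion with respect to several interactions}\label{sec:horn}
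This section is devoted to Theorem \ref{thm:horn} and Corollary \ref{cor:local}. We will need fields that vary from site to site. For $\mathbf{x}\in\mathbb{R}^V$, let
\[Z_{\J}(\mathbf{x}):=\sum_\sigma\mu_{\J}(\sigma)\exp\Big[i\sum_{v}x_v\sigma_v\Big].\]
This is real by spin-flip symmetry. We write $\partial_v$ for the derivative in $x_v$. A scalar argument stands for a constant vector, so $Z_{\J}'(x)=\sum_v\partial_vZ_{\J}(x)$.

We use the Lee-Yang theorem \cite{LY52} in its multivariate form: the polynomial
\[\sum_\sigma\mu_{\J}(\sigma)\prod_{v:\sigma_v=-1}z_v\]
does not vanish when all $|z_v|<1$. Parts a) and b) of the first lemma are essentially known. Part a) is a version of the Rayleigh inequality for stable polynomials \cite{Bra07}, and b) contains the simplicity theorem of \cite{NG83}; see also Lemma 2.14 of \cite{Wat26}.

\begin{lemma}\label{lem:sign}
Suppose that $G_{\J}$ is connected. Let $Z:=Z_{\J}$ and $\Delta_{uv}:=\partial_uZ\,\partial_vZ-Z\,\partial_u\partial_vZ$.
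\begin{enumerate}[a)]
\item On $\mathbb{R}^V$, we have $\Delta_{uv}\geq0$ and $\Delta_{vv}>0$ for all $u,v\in V$.
\item At a zero of $Z$ in $\mathbb{R}^V$, the derivatives $\partial_vZ$ are all nonzero and have the same sign. In particular, the zeros \eqref{eq:zeros} are simple.
\item At a zero of $Z$ in $\mathbb{R}^V$, we have $(e^{4J_{uv}}-1)(\partial_u\partial_vZ)^2\leq4\,\partial_uZ\,\partial_vZ$ for $u\neq v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any ferromagnet and any vertex $w$, write the Lee-Yang polynomial as $c_++c_-z_w$, with $c_\pm$ independent of $z_w$. The theorem gives $|c_-|\leq|c_+|$ when the other variables lie in the open unit disc, and by continuity also when they lie in the closed disc.

For $S\subseteq V$, let $Z^S$ be the part of the sum $Z(\mathbf{x})$ in which all spins in $S$ equal $+1$. Fixing these spins leaves a ferromagnet on $V\setminus S$ with $z_v=\exp[-2ix_v-2\sum_{u\in S}J_{uv}]$. Therefore
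\begin{equation}\label{eq:pin}
\left|Z^S-Z^{S\cup\{w\}}\right|\leq\exp\Big[-2\sum_{u\in S}J_{uw}\Big]\left|Z^{S\cup\{w\}}\right|,\qquad w\notin S.
\end{equation}
If $\emptyset\neq S\neq V$, we can choose $w$ so that the exponential is less than $1$. Since $Z^V\neq0$, downward induction on $|S|$ shows that $Z^S\neq0$ for every nonempty $S$.

From $Z=2\re Z^{\{v\}}$, $\partial_vZ=-2\im Z^{\{v\}}$ and $\partial_v^2Z=-Z$, we get $\Delta_{vv}=4|Z^{\{v\}}|^2>0$. For $u\neq v$, put $\alpha:=Z^{\{u,v\}}$ and $\beta:=Z^{\{u\}}-\alpha$. Then
\begin{align*}
Z&=2\re(\alpha+\beta), & \partial_u\partial_vZ&=-2\re(\alpha-\beta),\\
\partial_uZ&=-2\im(\alpha+\beta), & \partial_vZ&=-2\im(\alpha-\beta).
\end{align*}
Together with \eqref{eq:pin}, these identities give
\begin{equation}\label{eq:Delta}
\Delta_{uv}=4\left(|\alpha|^2-|\beta|^2\right)\geq4\left(e^{4J_{uv}}-1\right)|\beta|^2.
\end{equation}
This proves a). At a zero of $Z$ we have $\Delta_{uv}=\partial_uZ\,\partial_vZ$, which gives b). There we also have $\partial_u\partial_vZ=4\re\beta$, so c) follows from \eqref{eq:Delta}.
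\end{proof}

The next statement concerns plane curves and does not involve the Ising model. We consider polynomials in two variables $p,q$, and abbreviate $\zeta:=p+iq$ and $\bar\zeta:=p-iq$. A real point $(p,q)$ is identified with the complex number $\zeta$. We write $h_l$ for the homogeneous part of degree $l$ of a polynomial $h$, and $\Jac:=\partial_pf\,\partial_qg-\partial_qf\,\partial_pg$ for the Jacobian of a pair $(f,g)$.

\begin{proposition}\label{prop:det}
Let $f,g\in\mathbb{R}[p,q]$ have degree at most $n$. Put $\phi(\theta):=f_n(e^{i\theta})$ and $\chi(\theta):=g_n(e^{i\theta})$, and assume that
\begin{enumerate}[(i)]
\item $\phi$ has real zeros $\theta_1,\dots,\theta_n$, distinct modulo $\pi$, and $c_k:=\phi'(\theta_k)\chi(\theta_k)>0$ for all $k$;
\item $f$ and $g$ have exactly $n$ common zeros $\zeta_1,\dots,\zeta_n$ in $\mathbb{R}^2$, and $d_j:=-\Jac(\zeta_j)>0$ for all $j$.
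\end{enumerate}
Let $\Lambda:=\operatorname{diag}(\zeta_1,\dots,\zeta_n)$, and let $\gamma$ be the coefficient of $\zeta^n$ when $f$ is written in terms of $\zeta$ and $\bar\zeta$. Then there is a unitary matrix $C$ such that
\begin{equation}\label{eq:det}
f=\gamma\det\left[(\zeta I-\Lambda)+C(\bar\zeta I-\Lambda^*)\right].
\end{equation}
\end{proposition}
\begin{proof}
\textit{Step 1: reduction to generic $f$ and $g$.} By (i), $f_n$ is a product of $n$ distinct real linear factors, none of which divides $g_n$. Condition (i) survives small real perturbations of the coefficients, and the real common zeros of the perturbed pairs stay in a fixed compact set. By the inverse function theorem, (ii) survives as well, and the $\zeta_j$ move continuously. The conclusion \eqref{eq:det} passes to limits, since the unitary group is compact.

We may therefore assume that $(f,g)$ avoids any given proper algebraic subset of the space of pairs. So we assume that the complex projective curve $\mathcal{C}$ defined by $f$ is smooth, hence irreducible, and that it meets $\{g=0\}$ transversally in $n^2$ points. By (i), these points lie in $\mathbb{C}^2$, and $\mathcal{C}$ meets the line at infinity transversally.

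\textit{Step 2: a residue identity.} We claim that for every $h\in\mathbb{C}[p,q]$ of degree at most $2n-2$,
\begin{equation}\label{eq:res}
\sum_{Q\in\mathbb{C}^2:\,f(Q)=g(Q)=0}\frac{h(Q)}{\Jac(Q)}+\sum_{k=1}^n\frac{h_{2n-2}(e^{i\theta_k})}{c_k}=0.
\end{equation}
This is a form of the Euler-Jacobi formula. To prove it, note that the differential $dq/\partial_pf=-dp/\partial_qf$ is holomorphic on $\mathcal{C}\cap\mathbb{C}^2$ and is unchanged by a rotation of the coordinates. Consider
\[\omega:=\frac{h\,dq}{g\,\partial_pf}.\]
Along $\mathcal{C}$ we have $dg=\Jac\,dq/\partial_pf$, so the residue of $\omega$ at a common zero $Q$ is $h(Q)/\Jac(Q)$. To treat the point at infinity in the direction $\theta_k$, rotate so that $\theta_k=\pi/2$. Then $1/q$ is a local parameter, $p/q\to0$, and $\partial_pf_n(0,1)=-\phi'(\theta_k)$. Hence
\[\omega=\left(-\frac{h_{2n-2}(e^{i\theta_k})}{c_k}+O(1/q)\right)\frac{dq}{q}.\]
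The residue of $dq/q$ at this point is $-1$. So \eqref{eq:res} is the residue theorem on $\mathcal{C}$.

\textit{Step 3: an orthonormal basis.} The $n^2-n$ nonreal common zeros come in complex conjugate pairs. Let $\Gamma$ contain one point of each pair, and let $W$ be the space of complex polynomials of degree at most $n-1$ that vanish on $\Gamma$. Then
\[\dim W\geq\frac{n(n+1)}{2}-\frac{n(n-1)}{2}=n.\]
For $w,\tilde w\in W$, let $h$ be the product of $w$ and the polynomial obtained by conjugating the coefficients of $\tilde w$. It vanishes at all nonreal common zeros, so \eqref{eq:res} becomes
\begin{equation}\label{eq:isometry}
\sum_{j=1}^n\frac{w(\zeta_j)\overline{\tilde w(\zeta_j)}}{d_j}=\sum_{k=1}^n\frac{w_{n-1}(e^{i\theta_k})\overline{\tilde w_{n-1}(e^{i\theta_k})}}{c_k}.
\end{equation}

Suppose that a nonzero $w\in W$ vanishes at every $\zeta_j$. After multiplying by a power of $p$, we may assume that $w$ has degree exactly $n-1$. By \eqref{eq:isometry} with $\tilde w=w$, the binary form $w_{n-1}$ vanishes in $n$ distinct directions, which is impossible. Thus evaluation at $\zeta_1,\dots,\zeta_n$ is an isomorphism from $W$ onto $\mathbb{C}^n$.

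Let $\mathbf{e}_1,\dots,\mathbf{e}_n$ be the standard basis of $\mathbb{C}^n$. We can now choose a column vector $\mathbf{w}$, whose entries form a basis of $W$, such that $\mathbf{w}(\zeta_j)=d_j^{1/2}\mathbf{e}_j$ for all $j$. Put $\mathbf{u}_k:=c_k^{-1/2}\mathbf{w}_{n-1}(e^{i\theta_k})$. Applied to the entries of $\mathbf{w}$, \eqref{eq:isometry} says that $\sum_{k=1}^n\mathbf{u}_k\mathbf{u}_k^*=I$. So the $\mathbf{u}_k$ form an orthonormal basis, and
\[C\mathbf{u}_k:=-e^{2i\theta_k}\mathbf{u}_k\]
defines a unitary matrix.

\textit{Step 4: the determinant.} The entries of $(\zeta I+\bar\zeta C)\mathbf{w}_{n-1}$ are binary forms of degree $n$ that vanish at every $e^{i\theta_k}$. Hence this vector equals $f_n\mathbf{b}$ for some $\mathbf{b}\in\mathbb{C}^n$. The entries of $(\zeta I+\bar\zeta C)\mathbf{w}-f\mathbf{b}$ then have degree at most $n-1$ and vanish on $\Gamma$, so they lie in $W$. This gives a constant matrix $S$ with
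\begin{equation}\label{eq:kernel}
(\zeta I+\bar\zeta C+S)\mathbf{w}=f\mathbf{b}.
\end{equation}
Evaluating at $\zeta_j$, we get $S\mathbf{e}_j=-\zeta_j\mathbf{e}_j-\bar\zeta_jC\mathbf{e}_j$ for all $j$, that is, $S=-\Lambda-C\Lambda^*$.

Since $\mathcal{C}$ is irreducible of degree $n$, the vector $\mathbf{w}$ vanishes at only finitely many of its points. By \eqref{eq:kernel}, $\det(\zeta I+\bar\zeta C+S)$ vanishes on $\mathcal{C}\cap\mathbb{C}^2$. It has degree $n$, so it is a constant multiple of $f$. Comparing the coefficients of $\zeta^n$ gives \eqref{eq:det}.
\end{proof}

We apply this to a model with two layers. For $\sigma,\tau\in\{-1,+1\}^V$, let $n_\pm=n_\pm(\sigma,\tau)$ be the number of vertices with $\sigma_v=\tau_v=\pm1$, and define
\begin{equation}\label{eq:fg}
f:=\sum_{\sigma,\tau}\mu_{\J}(\sigma)\mu_{\K}(\tau)\zeta^{n_+}\bar\zeta^{n_-},\qquad
g:=\sum_{\sigma,\tau}\Big(i\sum_v\sigma_v\Big)\mu_{\J}(\sigma)\mu_{\K}(\tau)\zeta^{n_+}\bar\zeta^{n_-}.
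\end{equation}
At real points $(p,q)$, flipping all spins conjugates each term. So $f$ and $g$ belong to $\mathbb{R}[p,q]$.

\begin{lemma}\label{lem:layers}
If $G_{\J}$ and $G_{\K}$ are connected, then the pair \eqref{eq:fg} satisfies the assumptions of Proposition \ref{prop:det}, with $\gamma=1$, $\phi=Z_{\J+\K}$ and $\zeta_j=e^{2ix_j(\K)}$.
\end{lemma}
\begin{proof}
The terms of degree $n$ are those with $\sigma=\tau$. Hence $\gamma=1$, $\phi=Z_{\J+\K}$ and $\chi=\phi'$. The zeros of $Z_{\J+\K}$ are simple, so (i) holds.

To locate the real common zeros, first note that $f(0)=\sum_\sigma\mu_{\J}(\sigma)\mu_{\K}(-\sigma)>0$. Away from the origin we write $\zeta=e^{2\kappa+2ix}$ with $\kappa,x\in\mathbb{R}$. Let
\[\Phi_\kappa(x,y):=\sum_{\sigma,\tau}\mu_{\J}(\sigma)\mu_{\K}(\tau)\exp\Big[\sum_v(\kappa\sigma_v\tau_v+ix\sigma_v+iy\tau_v)\Big].\]
Then
\begin{equation}\label{eq:polar}
f=e^{n\kappa}\Phi_\kappa(x,y)\big|_{y=x},\qquad g=e^{n\kappa}\partial_x\Phi_\kappa(x,y)\big|_{y=x}.
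\end{equation}
For $\kappa>0$, $\Phi_\kappa$ is a positive multiple of the partition function of a connected ferromagnet on two copies of $V$, and $\partial_x$ is the sum of the derivatives in the fields on the first copy. By Lemma \ref{lem:sign} b), $\Phi_\kappa$ and $\partial_x\Phi_\kappa$ have no common zero $(x,y)\in\mathbb{R}^2$. The same is true for $\kappa<0$, because flipping $\tau$ shows that $\Phi_\kappa(x,y)=\Phi_{-\kappa}(x,-y)$. For $\kappa=0$, we have
\begin{equation}\label{eq:circle}
f=Z_{\J}(x)Z_{\K}(x),\qquad g=Z_{\J}'(x)Z_{\K}(x).
\end{equation}
Since the zeros of $Z_{\J}$ and $Z_{\K}$ are simple, the real common zeros of $f$ and $g$ are exactly the $n$ distinct points $e^{2ix_j(\K)}$.

It remains to find the sign of the Jacobian. The coordinates $(\kappa,x)$ have the same orientation as $(p,q)$. At $\kappa=0$ and $x=x_j(\K)$, equations \eqref{eq:polar} and \eqref{eq:circle} give
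\begin{align*}
\partial_\kappa f&=-\sum_v\partial_vZ_{\J}\,\partial_vZ_{\K}, & \partial_xf&=Z_{\J}Z_{\K}',\\
\partial_\kappa g&=-\sum_{u,v}\partial_u\partial_vZ_{\J}\,\partial_vZ_{\K}, & \partial_xg&=Z_{\J}'Z_{\K}'.
\end{align*}
Consequently,
\[\partial_\kappa f\,\partial_xg-\partial_xf\,\partial_\kappa g=-\sum_{v}Z_{\K}'\,\partial_vZ_{\K}\sum_u\left(\partial_uZ_{\J}\,\partial_vZ_{\J}-Z_{\J}\,\partial_u\partial_vZ_{\J}\right).\]
Each factor $Z_{\K}'\,\partial_vZ_{\K}$ is positive by Lemma \ref{lem:sign} b), and each inner sum is positive by Lemma \ref{lem:sign} a). This proves (ii).
\end{proof}

To pass from unitary to Hermitian matrices we quote a known result. The eigenvalues of $A\in SU(n)$ can be written in exactly one way as $e^{2\pi i\lambda_1},\dots,e^{2\pi i\lambda_n}$ with $\lambda_1\geq\dots\geq\lambda_n\geq\lambda_1-1$ and $\sum_k\lambda_k=0$. Denote this vector by $\lambda(A)$.

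\begin{proposition}[\cite{AW98,Bel01,Kly98}]\label{prop:AW}
For all $A,B\in SU(n)$, there are Hermitian matrices with eigenvalues $\lambda(A)$ and $\lambda(B)$ whose sum has eigenvalues $\lambda(AB)$.
\end{proposition}
\begin{proof}
Apply Theorem 3.1 of \cite{AW98} to $A$, $B$ and $(AB)^{-1}$. As noted after that theorem, its inequalities of degree $0$ are Klyachko's inequalities (Theorem 2.1 there). These characterize the spectra of three traceless Hermitian matrices with sum $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horn}]
The existence of $A$ and $B$ is preserved under limits in $(\J,\K)$, because $SU(n)$ is compact. So for \eqref{eq:AB} we may assume that $G$ is complete and all interactions are positive. Apply Proposition \ref{prop:det} to the pair \eqref{eq:fg}, using Lemma \ref{lem:layers}. The matrix $\Lambda$ is unitary, and hence so are $B:=-\Lambda$ and $A:=-C\Lambda^*$. We have $AB=C$, and \eqref{eq:det} reads
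\begin{equation}\label{eq:fAB}
f=\det(\zeta I+A+B+\bar\zeta AB).
\end{equation}
First, $\det(I+zB)=\prod_j(1-ze^{2ix_j(\K)})=P_{\K}(z)$. Next, for $|z|=1$ and $\zeta=1/z$, equations \eqref{eq:circle} and \eqref{eq:fAB} give
\[P_{\J}(z)P_{\K}(z)=\det\left(I+z(A+B)+z^2AB\right)=\det(I+zA)\det(I+zB),\]
so $P_{\J}(z)=\det(I+zA)$. Finally, the terms of degree $n$ in \eqref{eq:fAB} give $Z_{\J+\K}(\theta)=\det(e^{i\theta}I+e^{-i\theta}AB)$, which is the third identity in \eqref{eq:AB}. Since $P_{\J}$ and $P_{\K}$ are monic, $\det A=\det B=1$.

Now let $\J$ and $\K$ be arbitrary. By \eqref{eq:AB} and \eqref{eq:zeros}, the eigenvalues of $A$ are the numbers $e^{2i\xi_k(\J)}$. The $\xi_k(\J)$ have sum $0$ and lie in $(-\pi/2,\pi/2)$. Thus $\pi\lambda(A)=(\xi_k(\J))_{k=1}^n$, and likewise for $B$ and $AB$. Multiplying the matrices of Proposition \ref{prop:AW} by $\pi$ yields $X$ and $Y$.
\end{proof}

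\begin{proof}[Proof of Corollary \ref{cor:local}]
We apply Weyl's inequality (Theorem III.2.1 of \cite{Bha97}) to the sums $X+Y$ and $(X+Y)+(-Y)$. Since $-Y$ has the same eigenvalues as $Y$, we get
\[\xi_{l+j-1}(\J+\K)\leq\xi_l(\J)+\xi_j(\K),\qquad \xi_{l+j-1}(\J)\leq\xi_l(\J+\K)+\xi_j(\K).\]
These are the two inequalities in a).

The function $Z_{\K}$ factors over the components of $G_{\K}$. A component with vertex set $U$ contributes $|U|$ distinct zeros in $(0,\pi)$, symmetric about $\pi/2$. So exactly $r$ of the $\xi_k(\K)$ are positive, and b) follows from a) with $j=r+1$.

Lidskii's inequality (Theorem III.4.1 of \cite{Bha97}) gives, for every $\mathcal{I}'\subseteq\{1,\dots,n\}$,
\[\sum_{k\in\mathcal{I}'}\left[\xi_k(\J+\K)-\xi_k(\J)\right]\leq\sum_{k=1}^{|\mathcal{I}'|}\xi_k(\K).\]
Replacing $k$ by $n+1-k$ changes the sign of the bracket. To obtain c), form $\mathcal{I}'$ from $\mathcal{I}$ by making this replacement whenever the bracket is negative.
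\end{proof}

\section{Speed of the zeros}\label{sec:speed}
Here we prove Theorem \ref{thm:speed}. If $G_{\J}$ is connected, Lemma \ref{lem:sign} allows us to define
\[a_v(k):=\frac{\partial_vZ_{\J}(x_k(\J))}{Z_{\J}'(x_k(\J))}>0,\qquad v\in V,\ 1\leq k\leq n.\]

\begin{lemma}\label{lem:weights}
Suppose that $G_{\J}$ is connected. Then $\sum_va_v(k)=1$ for each $k$, and $\sum_ka_v(k)=1$ for each $v$. If $J_{uv}>0$, then
\begin{equation}\label{eq:pointwise}
\left|\frac{\partial x_k}{\partial J_{uv}}\right|\leq2\psi'(J_{uv})\sqrt{a_u(k)a_v(k)}.
\end{equation}
\end{lemma}
\begin{proof}
The first identity holds because $Z_{\J}'=\sum_v\partial_vZ_{\J}$. The meromorphic function $\partial_vZ_{\J}(x)/Z_{\J}(x)$ has period $\pi$ and has residue $a_v(k)$ at $x_k$. It tends to $\mp i$ as $\im x\to\pm\infty$, since a constant configuration dominates \eqref{eq:Z} in these limits. Integrating around the strip $0\leq\re x\leq\pi$ gives the second identity.

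We have $\partial Z_{\J}/\partial J_{uv}=-\partial_u\partial_vZ_{\J}-Z_{\J}$. The implicit function theorem therefore gives $\partial x_k/\partial J_{uv}=\partial_u\partial_vZ_{\J}(x_k)/Z_{\J}'(x_k)$, and \eqref{eq:pointwise} follows from Lemma \ref{lem:sign} c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
By continuity, it suffices to prove \eqref{eq:speed} when $G$ is complete and all interactions are positive. Join $\J$ to $\tilde{\J}$ by the path $\J(s)$, $0\leq s\leq1$, along which each $\psi(J_{uv}(s))$ is affine in $s$. By \eqref{eq:pointwise},
\[\left|\frac{d}{ds}x_k(\J(s))\right|\leq\sum_{uv\in E}2D_{uv}\sqrt{a_u(k)a_v(k)}\leq\sum_{uv\in E}D_{uv}\left(a_u(k)+a_v(k)\right).\]
The middle expression is the quadratic form of $D$ at the unit vector $(\sqrt{a_v(k)})_{v\in V}$, so it is at most $\|D\|$. The right-hand side, summed over $1\leq k\leq n$, equals $2\sum_{uv\in E}D_{uv}$. By \eqref{eq:zeros}, the principal zeros account for half of the sum of the left-hand sides. Integration over $s$ gives \eqref{eq:speed}.

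If $E$ consists of disjoint edges with interaction $t$, then $\xi_k=\psi(t)$ for $k\leq|E|$, and $\xi_k=0$ for the other principal zeros. This gives the cases of equality.
\end{proof}

\section{Non-monotonicity for equal interactions}\label{sec:false}
We turn to Theorem \ref{thm:false}. Part a) builds on the four-spin example in Remark 2 of \cite{HJN22} (see also \cite{NG83}), where a weak link between two rigid blocks splits a double zero. We repeat this splitting on $L$ scales, and use large cliques to imitate unequal interactions by equal ones.

Let $N:=2^L$. For $1\leq l<N$, write $l=2^{\nu}l'$ with $l'$ odd, and put $\ell(l):=L-1-\nu$. Thus $\ell(l)<j$ exactly when $l$ is a multiple of $2^{L-j}$. Given integers $R\geq2$ and $m\geq R^{2L}$, take $N$ disjoint cliques with $m$ vertices each. For every $l<N$, join the $l$-th clique to the next by $R^{2\ell(l)}$ disjoint edges. The resulting graph is simple and connected, and has $n=mN$ vertices. Put $t_j:=R^{1-2j}$.

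\begin{lemma}\label{lem:cliques}
One can choose $R$ and an even $m$ such that for all $0\leq j\leq L$ and $1\leq k\leq n$,
\begin{equation}\label{eq:dyadic}
\left|x_k(t_j)-\frac{2^j\pi}{n}\left(\left\lfloor\frac{k-1}{2^j}\right\rfloor+\frac12\right)\right|<\frac{\pi}{4n}.
\end{equation}
\end{lemma}
\begin{proof}
Let $F_j(y)$ be the partition function \eqref{eq:Z} of the path on $N$ vertices whose $l$-th edge has interaction $t_jR^{2\ell(l)}=R^{1+2(\ell(l)-j)}$. As $R\to\infty$, this interaction tends to $0$ if $\ell(l)<j$, and to $\infty$ otherwise. Hence $F_j(y)$ converges coefficientwise to $(2\cos(Ny/2^j))^{2^j}$. Counted with multiplicity, the $k$-th positive zero of this limit is
\[y_{j,k}:=\frac{2^j\pi}{N}\left(\left\lfloor\frac{k-1}{2^j}\right\rfloor+\frac12\right).\]
The roots of a monic polynomial depend continuously on its coefficients, and the zeros of $F_j$ are $\pi$-periodic. So we can fix $R$ such that, for all $j$ and all $k\geq1$, the $k$-th positive zero of $F_j$ is within $\pi/(8N)$ of $y_{j,k}$.

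Now let $m\to\infty$. The configurations that are constant on every clique contribute exactly $F_j(y)$ to $Z_{t_j}(y/m)$. The nonconstant configurations of one isolated clique have total weight
\[\eta_m:=\sum_{s=1}^{m-1}\binom{m}{s}e^{-2t_js(m-s)}\leq2\left[(1+e^{-t_jm})^m-1\right]\longrightarrow0.\]
The edges between cliques contribute factors at most $1$. Therefore
\[\sup_{|\im y|\leq1}\left|Z_{t_j}(y/m)-F_j(y)\right|\leq e^N\left[(2+\eta_m)^N-2^N\right]\longrightarrow0.\]
Surround the distinct zeros of $F_j$ by disjoint open discs that avoid $0$ and have a common radius less than $\pi/(8N)$. By periodicity, $|F_j|$ is bounded away from $0$ on the rest of the strip $|\im y|\leq1$. So for large $m$, the function $Z_{t_j}(y/m)$, whose zeros are real, has no zero outside the discs. By Rouch\'e's theorem, it has as many zeros as $F_j$ in each disc. Thus $|mx_k(t_j)-y_{j,k}|<\pi/(4N)$ for all $j$ and $k$, which is \eqref{eq:dyadic}.
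\end{proof}

Part b) rests on the fact that, on a long cylinder, the zeros leave a gap around $\pi/2$ whose width does not depend on the length.

\begin{lemma}\label{lem:gap}
Let $H$ and $G$ be as in Theorem \ref{thm:false} b). There are $t_*>0$ and $\delta\in(0,1)$, depending only on $H$, such that $Z_{t_*}$ has no zero in $[\pi/2-\delta,\pi/2+\delta]$ when $M$ is large.
\end{lemma}
\begin{proof}
Let $H$ have $m$ vertices, and put $\varepsilon:=e^{-2t}$. For spin configurations $\sigma,\tau$ on $H$, let $e(\sigma)$ be the number of edges of $H$ whose endpoints disagree in $\sigma$, and let $d(\sigma,\tau)$ be the number of vertices where $\sigma$ and $\tau$ differ. Define a vector $w_y$ and a transfer matrix $T_y$ by
\[w_y(\sigma):=\varepsilon^{e(\sigma)}\prod_v\sigma_ve^{iy\sigma_v},\qquad T_y(\sigma,\tau):=\varepsilon^{d(\sigma,\tau)}w_y(\tau).\]
Since $e^{i\pi\sigma_v/2}=i\sigma_v$, we have
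\begin{equation}\label{eq:transfer}
i^{-n}Z_t(\pi/2+y)=\begin{cases}\tr T_y^M&\text{for the cycle},\\ w_y^{\mathsf T}T_y^{M-1}\mathbf{1}&\text{for the path},\end{cases}
\end{equation}
where $\mathbf{1}$ is the vector of ones.

Consider first $T:=T_0$. This matrix is real, and it commutes with the spin flip because $m$ is even. At $\varepsilon=0$ it is the coordinate projection onto the two constant configurations, which we denote by $+$ and $-$. So for small $\varepsilon$, its restrictions to the even and to the odd functions have simple real eigenvalues $\lambda_+$ and $\lambda_-$ respectively that tend to $1$ as $\varepsilon\to0$. All other eigenvalues tend to $0$.

We claim that $\lambda_+>\lambda_-$ for small $\varepsilon>0$. Eliminating the nonconstant configurations from the eigenvalue equation by a geometric series gives
\[\lambda_\pm=b_+(\lambda_\pm)\pm b_-(\lambda_\pm),\qquad
b_\pm(\lambda):=\sum_{l\geq1}\lambda^{1-l}\sum_{\sigma^1,\dots,\sigma^{l-1}}\prod_{s=1}^lT(\sigma^{s-1},\sigma^s).\]
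Here $\sigma^0=+$, $\sigma^l=\pm$, and $\sigma^1,\dots,\sigma^{l-1}$ run over the nonconstant configurations. Each of the latter has $e(\sigma^s)\geq1$, as $H$ is connected. In $b_-$ we also have $\sum_sd(\sigma^{s-1},\sigma^s)\geq m$. There are at most $2^{m(l-1)}$ terms for each $l$, and the terms with $l=1$ equal $1$ and $\varepsilon^m$ respectively. Thus, uniformly for complex $\lambda$ with $|\lambda|\geq1/2$,
\[b_+(\lambda)=1+O(\varepsilon),\qquad b_-(\lambda)=\varepsilon^m(1+O(\varepsilon)).\]
By Cauchy's estimate, $b_+'=O(\varepsilon)$ near $1$. Subtracting the equations for $\lambda_\pm$ gives $\lambda_+-\lambda_-=2\varepsilon^m(1+O(\varepsilon))$, which proves the claim.

Let $\Pi_0$ be the spectral projection of $T$ for $\lambda_+$. It vanishes on the odd functions, and on the even functions $\lambda_+$ stays isolated as $\varepsilon\to0$. Hence $\Pi_0$ tends to the orthogonal projection onto the span of the indicator of $\{+,-\}$, and $w_0^{\mathsf T}\Pi_0\mathbf{1}\to2$.

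Fix $\varepsilon=e^{-2t_*}$ so small that $w_0^{\mathsf T}\Pi_0\mathbf{1}\neq0$ and $\lambda_+$ is a simple eigenvalue of $T$, strictly larger in modulus than all the others. There is $\delta\in(0,1)$ such that both properties persist for $T_y$ when $|y|\leq\delta$, with an eigenvalue $\lambda(y)$ and a projection $\Pi_y$ that are continuous in $y$. Then $\lambda(y)^{-M}T_y^M\to\Pi_y$ uniformly for $|y|\leq\delta$. So for large $M$, neither expression in \eqref{eq:transfer} vanishes on $[-\delta,\delta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}]
For a), take the graph of Lemma \ref{lem:cliques}. Since $m$ is even, $2^{L+1}$ divides $n$. Let $b\in\{0,1\}$ be the parity of $\lfloor(k-1)/2^j\rfloor$, so that $\lfloor(k-1)/2^j\rfloor=2\lfloor(k-1)/2^{j+1}\rfloor+b$. Then \eqref{eq:dyadic} gives
\[\left|x_k(t_j)-x_k(t_{j+1})-\frac{2^j\pi}{n}\left(b-\frac12\right)\right|<\frac{\pi}{2n}.\]
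Hence the increment has the sign of $b-1/2$.

For b), take $t_*$ and $\delta$ from Lemma \ref{lem:gap}, and put $c:=\delta/(2\pi)$. If $M$ is large and $(1/2-c)n\leq k\leq n/2$, then that lemma and \eqref{eq:infty} give
\[x_k(t_*)<\frac{\pi}{2}-\delta\leq\frac{(2k-1)\pi}{2n}=x_k(\infty).\qedhere\]
\end{proof}

\end{document}
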